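\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathit{II}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vb}{\overline{V}}

\title{Specific intrinsic volumes determined by\\ hit-and-miss probabilities of few points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-point probabilities of a stationary random set determine its specific surface area. We find the corresponding statement for all specific intrinsic volumes. For Boolean models in $\R^d$ with regular convex grains, isotropic or not, the specific intrinsic volume of degree $d-k$ is determined by the hit-and-miss probabilities of $k+1$ points. This number is optimal: not even the distributions of all $(k-1)$-dimensional sections suffice. For arbitrary convex grains with interior points, $3k+1$ points are enough. For unions of smooth convex grains in general position, with no independence assumption, $2k$ points are enough.
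\end{abstract}

\section{Introduction}

Let $Z\subseteq\R^d$, $d\geq2$, be a stationary random closed set, thought of as the black phase of a two-phase medium. The simplest data on $Z$ are the hit-and-miss probabilities $P(B\subseteq Z,W\subseteq\R^d\setminus Z)$ of finite sets $B$ and $W$. Those with $|B|+|W|\leq m$ will be called the \emph{$m$-point probabilities}. They are the mean pattern frequencies in digital images of $Z$, and they are equivalent to the correlation functions of order at most $m$ used in materials science \cite{torquato}. The quantities one wants to know are the specific intrinsic volumes $\Vb_q(Z)$, among them the densities of surface area, mean curvature and Euler characteristic.

One point gives $\Vb_d(Z)$, and two points give $\Vb_{d-1}(Z)$ \cite{debye,matheron,galerne}. Less is known about the other degrees. Curvature terms appear in short-distance expansions for smooth isotropic media \cite{kirste,teubner} and in hit-and-miss transforms of regular sets \cite{am2}. Lachi\`eze-Rey \cite{LR} expresses the Euler characteristic of a regular planar set by three-point probabilities. For a Boolean model with a \emph{deterministic} convex grain and $d\leq3$, two points determine the model up to a reflection, by the solution of the covariogram problem \cite{AB,LLSY}. This says nothing about random grains.

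Boolean models with random grains are studied on lattices in \cite{nagel} and by H\"orrmann and Svane \cite{HS}. The latter obtain asymptotically unbiased estimators for $\Vb_2$ and $\Vb_1$ of isotropic models in $\R^3$, and for $\Vb_0$ if the grains are balls. Without isotropy, they show that no weighted sum of $n\times\dots\times n$ configuration counts is asymptotically unbiased for $\Vb_{d-1}$ or, if $d\geq 3$, for $\Vb_{d-2}$. The non-local algorithms of \cite{HKS,HKP} avoid such a bias by using unboundedly many points at a time.

In this paper we ask how many points are needed when they may be placed freely. We say that the $m$-point probabilities \emph{determine} a quantity within a class of random sets if any two members of the class with the same $m$-point probabilities share its value. Throughout, $1\leq k\leq d$. The first two results give the exact answer for the regular grains considered in \cite{HS}.

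\begin{thm*}
Among stationary Boolean models satisfying Condition~\ref{regular}, the $(k+1)$-point probabilities determine $\Vb_{d-k}(Z)$ and the probability that $Z$ misses any given compact convex set of dimension at most $k$. The $(d+1)$-point probabilities determine the intensity.
\end{thm*}

\begin{thm*}
There are two stationary, isotropic Boolean models, with ellipsoids arbitrarily close to the unit ball as grains, whose intersections with any $(k-1)$-dimensional flat have the same distribution, but whose values of $\Vb_{d-k}$ differ. In particular, $k$ points are not enough.
\end{thm*}

Thus the Euler characteristic in $\R^3$ needs exactly four points. The second theorem also establishes, even for nearly spherical convex particles, the stereological principle that particle number and connectivity cannot be inferred from a planar section. It was known that sections do not determine the size-shape distribution of general ellipsoids, see \cite{cruz}.

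The number of points remains linear in $k$ if either the regularity or the independence of the grains is given up.

\begin{thm*}
For Boolean models with arbitrary convex grains having interior points, the first theorem holds with $k+1$ replaced by
\begin{equation}\label{mk}
m(1)=2,\qquad m(k)=\min\{3\cdot2^{k-2},\,3k+1\}\quad(k\geq2).
\end{equation}
\end{thm*}

\begin{thm*}
Among stationary unions of smooth convex grains in general position (Condition~\ref{general}), the $2k$-point probabilities determine $\Vb_{d-k}(Z)$.
\end{thm*}

In both settings, six points determine all specific intrinsic volumes in $\R^3$. The values $m(1)$ and $m(2)$ are optimal. We do not know the optimal number for $k\geq3$ in the third theorem or for $k\geq2$ in the fourth. Some hypothesis is necessary, since for general unions of convex sets no finite number suffices (Remark~\ref{nofinite}).

Section~\ref{prelim} fixes the notation and reduces the problem for Boolean models to one about valuations. The four theorems are proved in Sections~\ref{secreg}, \ref{secell}, \ref{secconv} and \ref{secgerm}, in this order. Section~\ref{secreg} also contains an explicit formula for arbitrary regular random sets. Section~\ref{secdig} returns to digital images.

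\section{Preliminaries}\label{prelim}

We refer to \cite{schneider,SW} for convex and stochastic geometry. We write $\oplus$ for Minkowski addition, $\check C=-C$, $B^d$ for the unit ball, $\kappa_d$ for its volume and $\Ha^j$ for Hausdorff measure. The $j$th elementary symmetric function of the eigenvalues of a symmetric matrix or form is denoted by $s_j$.

All Boolean models are stationary, with intensity $\gamma>0$ and a compact convex typical grain $K$ whose distribution $\Q$ satisfies $EV_d(K\oplus B^d)<\infty$. A closed set $X$ is \emph{$\eps$-regular} if each boundary point lies on two balls of radius $\eps$, one contained in $X$ and one whose interior misses $X$. Then $\partial X$ is a $C^1$ hypersurface whose outer normal $n$ is Lipschitz with a constant depending only on $\eps$, and the second fundamental form $\II_y$ exists almost everywhere \cite{federer}.

\begin{cond}\label{interior}
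The grain $K$ has interior points a.s.
\end{cond}

\begin{cond}\label{regular}
For some $\eps>0$, the grain $K$ is $\eps$-regular a.s.
\end{cond}

For compact $C$ we have
\begin{equation}\label{void}
P(Z\cap C=\emptyset)=\exp(-\gamma EV_d(K\oplus\check C)).
\end{equation}
Taking logarithms and using inclusion-exclusion, we see that the $m$-point probabilities determine
\begin{equation}\label{cov}
g(F)=\gamma E\int_{\R^d}\one\{x+F\subseteq K\}\,dx,\qquad 1\leq|F|\leq m.
\end{equation}
By \cite[Theorem 9.1.5]{SW}, for $q<d$,
\begin{equation}\label{specific}
\Vb_q(Z)=e^{-\gamma EV_d(K)}\Big(\gamma EV_q(K)-\sum_{j=2}^{d-q}\frac{(-\gamma)^j}{j!}\sum EV_{q_1,\dots,q_j}(K_1,\dots,K_j)\Big).
\end{equation}
The inner sum runs over $q<q_i<d$ with $\sum q_i=(j-1)d+q$, and the $K_i$ are independent copies of $K$. The mixed functional $V_{q_1,\dots,q_j}$ is non-negative and continuous. In its $i$th argument it is a translation invariant valuation, homogeneous of degree $q_i$. For isotropic grains, the double sum is a polynomial in the numbers $\gamma EV_i(K)$, $i>q$; this is the Miles formula.

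Let $\Val$ be the Banach space of continuous translation invariant valuations on compact convex sets, with the supremum norm over subsets of $B^d$. Let $\Val_q^+$ and $\Val_q^-$ consist of the even and the odd elements of degree $q$. Alesker's irreducibility theorem \cite{alesker} states that these spaces have no proper non-zero closed $GL(d)$-invariant subspaces.

\begin{lem}\label{reduction}
Consider the class of Boolean models satisfying Condition~\ref{interior}, or the class satisfying Condition~\ref{regular}. Let $\mathcal N_m$ be the space of all $\varphi\in\Val$ for which the $m$-point probabilities determine $\gamma E\varphi(K)$ within this class. Suppose that $\mathcal N_m$ contains
\begin{itemize}
\item[(i)] for $1\leq l\leq k$, a valuation of degree $d-l$ which is not odd;
\item[(ii)] for $1\leq l<k$, a valuation of degree $d-l$ which is not even.
\end{itemize}
Then the $m$-point probabilities determine $\Vb_{d-k}(Z)$, the numbers $P(Z\cap C=\emptyset)$ for compact convex $C$ with $\dim C\leq k$, and, if $k=d$, the intensity.
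\end{lem}

\begin{proof}
Cutting $K$ along a grid of small cubes and using inclusion-exclusion gives $|\varphi(K)|\leq c_d\|\varphi\|V_d(K\oplus B^d)$. Hence $\mathcal N_m$ is closed. It is $GL(d)$-invariant, since linear bijections preserve both the class and the equality of $m$-point probabilities. In particular, it contains the even and odd parts of its elements. By Alesker's theorem it contains $\Val^+_{d-k}$ and $\Val^\pm_q$ for $d-k<q<d$. It also contains $V_d$.

Now take two models in the class with the same $m$-point probabilities. In \eqref{specific} with $q=d-k$, we may replace the measure $\gamma\Q$ of the first by that of the second, one argument at a time. So the values of $\Vb_{d-k}$ agree. If $\dim C\leq k$, then $V_d(K\oplus\check C)$ is a sum of mixed volumes of degree at least $d-k$ in $K$. The term of degree $d-k$ is a multiple of a projection volume of $K$, hence even, and \eqref{void} applies. Finally, $\gamma=\gamma EV_0(K)$.
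\end{proof}

\section{Hit-and-miss probabilities for regular sets}\label{secreg}

The Euler characteristic of a triangulated $k$-dimensional section is a sum over simplices with at most $k+1$ vertices, compare \cite{nagel}. This suggests the number $k+1$. We obtain it from a determinant of $k$ nearby normals.

Fix a smooth radial function $\psi\geq0$ on $\R^d$ with support in $B^d$ and $\psi(0)>0$. Let $X$ be $\eps$-regular. We use weights $w_a$ on $\partial X$ and $p$ on $S^{d-1}$ of two kinds. Either $w_a=p=1$, or
\begin{equation}\label{weight}
w_a(y)=\int\theta(z)\one_X(y+az)\,dz,\qquad p(u)=\int_{\langle z,u\rangle<0}\theta(z)\,dz
\end{equation}
for some $\theta\in C_c^\infty(\R^d)$. Put
\[
D_a(x)=a^{-k(d+1)}\int_{(\partial X)^k}w_a(y_1)\det\big(\langle n(y_i),y_j-x\rangle\big)_{i,j}\prod_{i=1}^k\psi\Big(\frac{y_i-x}{a}\Big)\Ha^{d-1}(dy_i).
\]

\begin{prop}\label{detlimit}
There is a $c>0$, depending only on $d$, $k$ and $\psi$, such that for continuous $f$ with compact support,
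\[
\lim_{a\to0}\int_Xf(x)D_a(x)\,dx=c\int_{\partial X}f(y)\,p(n(y))\,s_{k-1}(\II_y)\,\Ha^{d-1}(dy).
\]
For $a<\eps/4$, the integral on the left is bounded in absolute value by $M\|f\|_\infty$ times the area of $\partial X$ within distance $a$ of the support of $f$, where $M$ does not depend on $X$ or $a$.
\end{prop}

\begin{proof}
Only points $x=y-atn(y)$ with $y\in\partial X$ and $0\leq t\leq1$ contribute, and $dx=a(1+O(a))\,dt\,\Ha^{d-1}(dy)$. Write $n=n(y)$. Within distance $2a$ of $y$ the boundary is a graph over $n^\perp$. Thus $y_i=y+az_i+O(a^2)$ with bounded $z_i\in n^\perp$, and $\Ha^{d-1}(dy_i)=a^{d-1}(1+O(a))\,dz_i$. With $n_i=n(y_i)$, the determinant equals
\[
\big\langle n_1\wedge(n_2-n_1)\wedge\dots\wedge(n_k-n_1),\ (y_1-x)\wedge(y_2-y_1)\wedge\dots\wedge(y_k-y_1)\big\rangle.
\]
Since the normal is Lipschitz, this is $O(a^{2k-1})$ uniformly. The powers of $a$ cancel, which proves the bound.

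Suppose that the normal is differentiable at $y$, with Weingarten map $L$, and put $\zeta_i=z_i-z_1$. Then $n_i-n_1=aL\zeta_i+o(a)$. Divided by $a^{2k-1}$, the determinant converges to
\[
\langle n\wedge L\zeta_2\wedge\dots\wedge L\zeta_k,\ (z_1+tn)\wedge\zeta_2\wedge\dots\wedge\zeta_k\rangle=t\det(\langle L\zeta_i,\zeta_j\rangle)_{i,j\geq2}.
\]
The other factors converge to $f(y)p(n)\prod_i\psi(z_i+tn)$, which is invariant under orthogonal maps of $n^\perp$. The average of $\det(\langle L\zeta_i,\zeta_j\rangle)$ over these maps is $\binom{d-1}{k-1}^{-1}s_{k-1}(L)\,|\zeta_2\wedge\dots\wedge\zeta_k|^2$. Dominated convergence gives the claim with
\[
c=\binom{d-1}{k-1}^{-1}\int_0^1t\int_{(n^\perp)^k}|\zeta_2\wedge\dots\wedge\zeta_k|^2\prod_i\psi(z_i+tn)\,dz\,dt>0.\qedhere
\]
\end{proof}

The integrand of $D_a$ is linear in each normal, so the divergence theorem turns each boundary integral into an integral over $X$. For $w_a=1$, the Cauchy--Binet formula gives
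\begin{equation}\label{bulk}
D_a(x)=a^{-k}\int_{(\R^d)^k}\Psi(z)\prod_{i=1}^k\one_X(x+az_i)\,dz,
\end{equation}
where
\[
\Psi(z)=\sum_{I\subseteq\{1,\dots,d\},\,|I|=k}\det\Big(\frac{\partial}{\partial z_{i\alpha}}\Big)_{i\leq k,\,\alpha\in I}\Big[\det(z_{i\alpha})_{i\leq k,\,\alpha\in I}\prod_{i=1}^k\psi(z_i)\Big].
\]
The curvature measure of degree $d-k$ of a regular set has the density $(k\kappa_k)^{-1}s_{k-1}(\II_y)$ on its boundary. For a stationary regular random set, $\Vb_{d-k}$ is the intensity of this measure. Taking expectations in Proposition~\ref{detlimit}, we obtain the following counterpart, in all degrees, of the formulas in \cite{debye,matheron,LR}.

\begin{cor}\label{porod}
If a stationary random closed set $Z$ is a.s.\ $\eps$-regular, then
\[
\Vb_{d-k}(Z)=\frac{1}{ck\kappa_k}\lim_{a\to0}a^{-k}\int_{(\R^d)^k}P(\{0,az_1,\dots,az_k\}\subseteq Z)\,\Psi(z)\,dz.
\]
\end{cor}

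A Boolean model is not regular, because its grains overlap. We therefore apply Proposition~\ref{detlimit} to the typical grain.

\begin{thm}\label{thmreg}
Among Boolean models satisfying Condition~\ref{regular}, the conclusions of Lemma~\ref{reduction} hold with $m=k+1$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{detlimit} with $l$ in place of $k$, with $X=K$ and with $f=1$ on $K$. The bound is a multiple of $V_{d-1}(K)$, so we may take expectations. For $w_a=1$, \eqref{bulk} and \eqref{cov} show that $V_{d-l}\in\mathcal N_{l+1}$. This is (i).

With the weight \eqref{weight}, the divergence theorem gives an integral over $K^{l+2}$ of a smooth translation invariant kernel. The limit is a positive multiple of
\[
\varphi(K)=\int_{S^{d-1}}p(u)\,S_{d-l}(K,du),
\]
where $S_{d-l}$ is the area measure of degree $d-l$. Thus $\varphi\in\mathcal N_{l+2}\subseteq\mathcal N_{k+1}$ for $l<k$.

It remains to choose $\theta$ so that $\varphi$ is not even. Put $q=d-l\geq1$. Let $T$ be a regular $(q+1)$-simplex and $z$ a facet normal parallel to its affine hull. The measure $S_q(T,\cdot)$ gives equal masses to the normal cones of the $q+2$ facets. Up to null sets, $q+1$ of these lie in $\{\langle z,\cdot\rangle<0\}$ and one lies in $\{\langle z,\cdot\rangle>0\}$. If $\theta$ is a probability density concentrated near $z$, then $\varphi(T)\neq\varphi(-T)$. This is (ii).
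\end{proof}

\section{Boolean models with ellipsoids as grains}\label{secell}

For a positive definite matrix $A$, let $K_A=\{x\mid\langle Ax,x\rangle\leq1\}$. Write $A_L$ for the restriction of the quadratic form of $A$ to a subspace $L$. Let $\Omega_k$ be the differential operator with constant coefficients on symmetric $d\times d$ matrices that satisfies
\[
\Omega_ke^{\tr(A\Xi)}=s_k(\Xi)e^{\tr(A\Xi)}
\]
for all symmetric $\Xi$. It commutes with orthogonal conjugation. If $\dim L=k$, then $\Omega_k$ acts on functions of $A_L=(a_{ij})$ as $\det\big(\frac12(1+\delta_{ij})\partial/\partial a_{ij}\big)$. The Cayley identity for symmetric matrices, see \cite{CSS}, therefore reads
\begin{equation}\label{cayley}
\Omega_k(\det A_L)^s=s\big(s+\tfrac12\big)\cdots\big(s+\tfrac{k-1}{2}\big)(\det A_L)^{s-1}.
\end{equation}

\begin{thm}\label{thmell}
For every neighbourhood $U$ of the identity matrix there are isotropic Boolean models $Z^+$ and $Z^-$ with grains $K_A$, $A\in U$, such that $Z^+\cap L$ and $Z^-\cap L$ have the same distribution for every flat $L$ of dimension $k-1$, while $\Vb_{d-k}(Z^+)\neq\Vb_{d-k}(Z^-)$. If $k=d$, their intensities differ too.
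\end{thm}

\begin{proof}
Let $\rho$ be a smooth probability density on the positive definite matrices, compactly supported in $U$ and invariant under orthogonal conjugation. Define the signed measure
\[
\sigma(dA)=\sqrt{\det A}\;\Omega_k\rho(A)\,dA.
\]
Let $L$ be a subspace with $\dim L<k$. The image of $\Omega_k\rho\,dA$ under $A\mapsto A_L$ is zero, because its Fourier transform contains the factor $s_k(\Xi)$ with $\Xi$ of rank less than $k$. Hence $\sigma$ annihilates all continuous functions of the form $(\det A)^{-1/2}f(A_L)$.

For compact $C\subseteq L$,
\[
V_d(K_A\oplus\check C)=(\det A)^{-1/2}\,V_d(B^d\oplus A^{1/2}\check C)
\]
has this form, since $A_L$ determines $A^{1/2}\check C$ up to congruence. For a subspace $L$ of any dimension $l$, the projection of $K_A$ to $L^\perp$ has volume $\kappa_{d-l}(\det A_L/\det A)^{1/2}$. Kubota's formula gives
\[
V_{d-l}(K_A)=c_{d,l}(\det A)^{-1/2}\int_{G(d,l)}(\det A_L)^{1/2}\,dL,\qquad c_{d,l}>0.
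\]
So $\sigma$ annihilates $V_{d-l}(K_A)$ for $0\leq l<k$. For $l=k$, integration by parts and \eqref{cayley} yield
\[
\int V_{d-k}(K_A)\,\sigma(dA)=(-1)^k\frac{k!}{2^k}c_{d,k}\int\!\!\int_{G(d,k)}(\det A_L)^{-1/2}\,dL\,\rho(A)\,dA\neq0.
\]

Thus $\sigma\neq0$, and as $\sigma$ annihilates $V_d(K_A)$, its positive and negative parts are both non-zero. Take their images under $A\mapsto K_A$ as the measures $\gamma\Q$ of $Z^+$ and $Z^-$. These models are isotropic. By \eqref{void}, they have the same capacity functional on every $(k-1)$-flat, so the sections have the same distribution. In the Miles formula for $\Vb_{d-k}$, all terms agree except $\gamma EV_{d-k}(K)$, which differs. For $k=d$ this term is the intensity.
\end{proof}

Any $k$ points lie in a $(k-1)$-flat, so Theorem~\ref{thmreg} is optimal.

\section{Boolean models with arbitrary convex grains}\label{secconv}

At a corner of a grain the normals vary by a fixed amount on every scale, and the expansion of Section~\ref{secreg} breaks down. We show instead how to count convex bodies from the probabilities that they contain given points.

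\subsection{The order of a functional}

Let $\Kc^k$ be the space of convex bodies with interior points in $\R^k$. In this section, a \emph{measure} is a finite signed Borel measure on $\Kc^k$ concentrated on the bodies inside some ball. It is \emph{$m$-null} if $\mu\{K\mid F\subseteq K\}=0$ whenever $1\leq|F|\leq m$. Consider a Borel functional on $\Kc^k$ which is bounded on the bodies inside each ball. We say that it has \emph{order at most $m$} if its integral vanishes for all $m$-null measures.

Order is preserved by linear combinations, bounded pointwise limits and integration over parameters. Moreover, if $f_1$ and $f_2$ have orders at most $i$ and $j$, then $f_1f_2$ has order at most $i+j$. Indeed, if $\mu$ is $(i+j)$-null and $1\leq|F|\leq i$, then $\one\{F\subseteq K\}\mu$ is $j$-null. It follows that $f_2\mu$ is $i$-null.

\begin{prop}\label{count}
The constant $1$ on $\Kc^k$ has order at most $m(k)$, as defined in \eqref{mk}.
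\end{prop}

Write the points of $\R^k$ as $(y,s)\in\R^{k-1}\times\R$, and let $\pi(y,s)=y$. Let $\ell_K(y)$ be the length of the vertical chord of $K$ over $y$. For $t\geq0$,
\[
(\ell_K(y)-t)^+=\int\one_K(y,s)\one_K(y,s+t)\,ds.
\]
Taking one-sided derivatives in $t$, we find that
\begin{equation}\label{chord}
\one\{\ell_K(y)>0\}\text{ and }\one\{\ell_K(y)\geq t\},\ t>0,\text{ have order at most }2.
\end{equation}
This proves the case $k=1$.

If $\mu$ is $2m$-null on $\Kc^k$, let $\mu'$ be its image under $K\mapsto\pi K+\xi$, averaged over $\xi\in[0,1]^{k-1}$. The functions $\one_{\pi K}$ and $\one\{\ell_K>0\}$ agree almost everywhere, so $\mu'$ is $m$-null by \eqref{chord}. It has the same total mass as $\mu$. Thus the order of $1$ at most doubles with each dimension, and Proposition~\ref{count} follows from Lemmas~\ref{plane} and~\ref{linear}.

\subsection{The 2D situation}

\begin{lem}\label{plane}
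Every $3$-null measure $\mu$ on $\Kc^2$ has total mass zero.
\end{lem}

\begin{proof}
For $\theta\in C_c^\infty(\R^2\times\R^2)$, put
\[
J_a(K)=a^{-4}\int_K\int_{(\partial K)^2}\det(n(y_1),n(y_2))\,\theta\Big(\frac{y_2-y_1}{a},\frac{x-y_1}{a}\Big)\Ha^1(dy_1)\Ha^1(dy_2)\,dx.
\]
This has order at most $3$ by the divergence theorem. The Jacobian of $(y_1,y_2)\mapsto y_2-y_1$ is $|\det(n(y_1),n(y_2))|$. Let $v'$ be $v$ rotated by $\pi/2$, and regard $v'$ as pointing upwards. For almost all $v$ with $av\in K\oplus\check K$, there are exactly two chords $[y,y+av]$ of $K$. The determinant is positive at the lower one, $y=y^-$, and negative at the upper one, $y=y^+$. By the area formula,
\[
J_a(K)=\iint_{av\in K\oplus\check K}\theta(v,w)\big(\one_K(y^-+aw)-\one_K(y^++aw)\big)\,dv\,dw.
\]
In particular $|J_a|\leq\int|\theta|$.

Write $w=\xi v+\tau v'$. For all but countably many directions $v$, the lowest and highest points of $K$ are unique, and each of them is either smooth or a corner with no side parallel to $v$. At a corner the tangent cone is $\{\alpha^\pm\tau\leq\xi\leq\beta^\pm\tau\}$, where $\alpha^-<\beta^-$ at the bottom and $\alpha^+>\beta^+$ at the top. At smooth points, put $(\alpha^-,\beta^-)=(-\infty,\infty)$ and $(\alpha^+,\beta^+)=(\infty,-\infty)$. Rescaling $K$ at these two points shows that, for almost all $w$ with $\tau>0$,
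\[
\lim_{a\to0}\one_K(y^\pm+aw)=\one\{\alpha^\pm\tau<\xi<1+\beta^\pm\tau\}.
\]
Put $A=\xi/\tau$ and $B=(\xi-1)/\tau$. Since $\theta$ is arbitrary, we obtain
\begin{equation}\label{corners}
\mu\{\alpha^-<A,\ \beta^->B\}=\mu\{\alpha^+<A,\ \beta^+>B\}
\end{equation}
for almost all $v$ and almost all $B<A$. Fix $v$ such that this holds for both $v$ and $-v$, and such that $v$ is non-exceptional for $|\mu|$-almost all $K$.

The events $\{\alpha^-\geq A\}$ and $\{\beta^-\leq B\}$ are disjoint. Hence the left side of \eqref{corners} is a function of $A$ plus a function of $B$. Taking mixed differences, we see that the image of $\mu$ under $(\alpha^+,\beta^+)$ vanishes on almost all rectangles in $\{\alpha>\beta\}$. So it vanishes on the set of finite pairs. The same argument for $-v$ gives this for $(\alpha^-,\beta^-)$. Now \eqref{corners} reduces to $\mu\{\alpha^-=-\infty\}=0$, and the total mass is zero.
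\end{proof}

\subsection{A linear bound}

We count each body by its longest vertical chord. Two classical facts are used to locate this chord. The volume of a polar body is a polynomial of degree $k$ in the gauge function, and its dependence on the centre of polarity is a Fantappi\`e transform, which generates all moments.

\begin{lem}\label{linear}
For $k\geq2$, every $(3k+1)$-null measure $\mu$ on $\Kc^k$ has total mass zero.
\end{lem}

\begin{proof}
The directions of segments in the boundary of a convex body form a null set \cite{ELR}. By Fubini's theorem we can choose the coordinates so that $|\mu|$-almost no $K$ has a vertical boundary segment. For such $K$, the inequality $\ell_K(y)>0$ implies that $y$ is interior to $\pi K$. Since $\ell_K$ is concave on $\pi K$,
\[
M_K=\{(y,s)\mid y\in\pi K,\ 0\leq s\leq\ell_K(y)\}
\]
is a convex body. For almost all $u\in S^{k-1}$ it has a unique support point $x_K(u)=(y_K(u),s_K(u))$ with outer normal $u$. We claim that for every $k$-simplex $T$ and every bounded Borel function $f$,
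\begin{equation}\label{palm}
\int\one\{T\subseteq K\}\int_{S^{k-1}}f(x_K(u),u)\,du\,\mu(dK)=0.
\end{equation}

Let $\nu=\one\{T\subseteq K\}\mu$. This measure is $2k$-null, because $T$ has $k+1$ vertices. For $T\subseteq K$, the body $M_K$ contains $M_T$, and hence a fixed ball with centre $p_0$ and radius $2r$. For $|p-p_0|<r$, let $L$ be the polar body of $M_K-p$, with support function $h_L$. Then $h_L(v)\leq t$ if and only if $p+v/t\in M_K$. By \eqref{chord}, the indicator of this event has order at most $2$, except possibly for one value of $t>0$. It follows that for all unit vectors $v_1,\dots,v_k$,
\begin{equation}\label{marginals}
\text{the image of $\nu$ under }K\mapsto(h_L(v_1),\dots,h_L(v_k))\text{ is zero.}
\end{equation}

The radial function of $L$ is $u\mapsto\langle x_K(u)-p,u\rangle^{-1}$, and $x_K(u)-p$ is an outer normal of $L$ at the corresponding boundary point. Computing volumes of cones over $\partial L$ in two ways gives, for continuous $\phi$,
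\begin{equation}\label{conevol}
\int_{S^{k-1}}\frac{\phi(x_K(u))}{\langle x_K(u)-p,u\rangle^{k}}\,du=\int_{S^{k-1}}\phi\Big(p+\frac{v}{h_L(v)}\Big)h_L(v)\,S_{k-1}(L,dv).
\end{equation}
Convolve $h_L$ with a smooth approximate identity on $SO(k)$. This gives smooth support functions $h_j$ of bodies $L_j\to L$, and
\[
S_{k-1}(L_j,dv)=\det(\nabla^2h_j+h_jI)\,dv.
\]
The determinant has size $k-1$, and each entry is the integral of $h_L$ against a smooth kernel. If we replace $S_{k-1}(L,\cdot)$ by $S_{k-1}(L_j,\cdot)$ on the right side of \eqref{conevol}, the result is therefore an integral of bounded functions of $k$ values of $h_L$. Its $\nu$-integral vanishes by \eqref{marginals}. Area measures are weakly continuous and $L_j\subseteq r^{-1}B^k$, so the $\nu$-integral of \eqref{conevol} vanishes too.

Let $\Lambda$ be the image of $\nu(dK)\,du$ under $(K,u)\mapsto(x_K(u),u)$. It has compact support, on which $\langle x-p_0,u\rangle\geq2r$. With $z=u/\langle x-p_0,u\rangle$, we have shown that
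\[
\int\phi(x)\,|z|^k\,(1-\langle p-p_0,z\rangle)^{-k}\,\Lambda(dx,du)=0.
\]
Expanding in $p-p_0$, we see that $|z|^k\Lambda$ annihilates all products of $\phi(x)$ with polynomials in $z$. The pair $(x,z)$ determines $(x,u)$, so $\Lambda=0$ by the Stone--Weierstrass theorem. This proves \eqref{palm}.

We now remove the factor $\one\{T\subseteq K\}$. Let $U$ be a small cap around the vertical unit vector and let $\eta,\delta>0$. Apply \eqref{palm} to the simplex $\delta T+(\xi,\tau)$ and to
\[
f((y,s),u)=\frac{\one\{|y-\xi|\leq\delta\}}{\kappa_{k-1}\delta^{k-1}}\,\frac{\one\{s\geq\eta\}}{s}\,\one_U(u),
\]
and integrate over $(\xi,\tau)\in\R^k$. If $u\in U$ and $s_K(u)\geq\eta$, then $y=y_K(u)$ is interior to $\pi K$. Hence the length of $\{\tau\mid\delta T+(\xi,\tau)\subseteq K\}$ tends to $\ell_K(y)=s_K(u)$ as $\delta\to0$, uniformly for $|\xi-y|\leq\delta$. Letting first $\delta$ and then $\eta$ tend to zero, bounded convergence gives
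\[
\int\!\!\int_U\one\{s_K(u)>0\}\,du\,\mu(dK)=0.
\]
For each $K$, we have $s_K(u)\to\max\ell_K>0$ as $u$ tends to the vertical unit vector. Dividing by the area of $U$ and shrinking $U$ proves the lemma.
\end{proof}

\begin{thm}\label{thmconv}
Among Boolean models satisfying Condition~\ref{interior}, the conclusions of Lemma~\ref{reduction} hold with $m=m(k)$.
\end{thm}

\begin{proof}
Take two such models with the same $m(k)$-point probabilities. Let $C$ be compact and convex of dimension $j$, $1\leq j\leq k$, and identify its affine hull with $\R^j$. For almost all $x$, the set $(K+x)\cap C$ is empty or belongs to $\Kc^j$. So for each model, the image of $\gamma\,dx\,\Q(dK)$ restricts to a measure on $\Kc^j$. It has total mass $\gamma EV_d(K\oplus\check C)$, and it gives the mass $g(F)$ of \eqref{cov} to the bodies containing a finite set $F\subseteq C$. The difference of the two measures is therefore $m(k)$-null. Since $m(j)\leq m(k)$, Proposition~\ref{count} shows that their total masses agree.

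Replacing $C$ by $-tC$ and comparing coefficients of $t$, we find that the mixed volumes $K\mapsto V(K[d-l],C[l])$ belong to $\mathcal N_{m(k)}$. For $\dim C\geq l$ they are non-negative and non-zero, which gives (i) of Lemma~\ref{reduction}. For (ii), let $C$ be an $(l+1)$-simplex and $Q$ a unit cube in the orthogonal complement. The values at $(-C)\oplus Q$ and $C\oplus Q$ have the ratio $l+1$, because $V(-C,C[l])=(l+1)V_{l+1}(C)$ in $\R^{l+1}$. So this valuation is not even.
\end{proof}

\section{Unions of dependent grains}\label{secgerm}

Without the Poisson assumption, \eqref{void} is unavailable and the creases of $Z$ must be measured directly.

\begin{cond}\label{general}
The set $Z$ is the union of a stationary process of convex bodies with the following properties. For some $\eps>0$, the grains are a.s.\ $\eps$-regular and of class $C^2$. Almost surely, wherever several grain boundaries meet, their normals are linearly independent. The number $N$ of grains meeting $[0,1]^d$ satisfies $E2^N<\infty$.
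\end{cond}

By Sard's theorem, the models of Theorem~\ref{thmell} satisfy this condition. So at least $k+1$ points are needed here too.

For a set $J$ of $j$ grains, let $F_J$ consist of the points that lie on the boundaries of all grains in $J$ and in no other grain. At such a point, let $n_i$ and $\II_i$ be the normals and second fundamental forms of these grains, and let $T=\bigcap_in_i^\perp$. Put
\[
G_j(n,\II)=\frac{1}{k\kappa_k}\int s_{k-j}\Big(\sum_i\lambda_i\II_i|_T\Big)\,\Ha^{j-1}(du),
\]
where the integral is over the unit vectors $u=\sum_i\lambda_in_i$ with $\lambda_i\geq0$. By the local Steiner formula, see \cite{zaehle}, this is the density on $F_J$ of the curvature measure of degree $d-k$ of the intersection of the grains in $J$. For $j>k$ that measure vanishes on $F_J$. Intersections over proper subsets of $J$ give no mass to $F_J$, and the additively extended curvature measure of $Z$ vanishes in the interior of $Z$. Its intensity is $\Vb_{d-k}(Z)$ \cite[Section 9.4]{SW}. By inclusion-exclusion,
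\begin{equation}\label{strata}
\Vb_{d-k}(Z)=\sum_{j=1}^k(-1)^{j-1}E\sum_{|J|=j}\int_{F_J}\phi\,G_j\,d\Ha^{d-j}
\end{equation}
for any continuous probability density $\phi$ with compact support. All terms are finite, since curvature measures of convex bodies are uniformly bounded on bounded sets.

Let $S$ be the restriction of $\Ha^{d-1}$ to $\partial Z$. Near $S$-almost every $y$, the set $Z$ coincides with one grain. We regard $\II_y$ as a symmetric $d\times d$ matrix that annihilates $n(y)$.

\begin{lem}\label{surface}
Let $f(y,\nu)$ be a bounded Borel function on $(\R^d)^j\times(S^{d-1})^j$ with compact support, even in each $\nu_i$. Let $H$ be a polynomial of degree at most $m$. Under Condition~\ref{general}, the $(2j+m)$-point probabilities determine
\[
E\int f\big(y,(n(y_i))_i\big)\,H(\II_{y_1},\dots,\II_{y_j})\,S^j(dy).
\]
\end{lem}

\begin{proof}
Integration along lines parallel to $x$ shows that the measures
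\[
r^{-1}(\one_Z(y+rx)-\one_Z(y))^2\,dy
\]
converge vaguely to $|\langle x,n(y)\rangle|\,S(dy)$ as $r\downarrow0$. Their local masses are bounded by a constant times the local number of grains. Multiply $j$ such measures and $m'\leq m$ copies of $\one_Z(p)\,dp$, and take expectations. The functions $|\langle x,\cdot\rangle|$ span a dense subspace of the even continuous functions on the sphere. Hence the $(2j+m)$-point probabilities determine the mean image of $S^j(dy)\prod_{l\leq m'}\one_Z(p_l)\,dp_l$ under
\[
(y,p)\mapsto(y,\pm n(y_1),\dots,\pm n(y_j),p).
\]

Next, let $\nu=\pm n(y)$ and let $b$ be a quadratic form on $\nu^\perp$. For $S$-almost all $y$,
\begin{multline*}
\lim_{r\to0}\int_{\nu^\perp\cap B^d}b(v)\int_{-1/\eps}^{1/\eps}\big(1-2\cdot\one_Z(y+rv+r^2s\nu)\big)\,ds\,dv\\
=\int_{\nu^\perp\cap B^d}b(v)\,\II_y(v,v)\,dv.
\end{multline*}
Every entry of $\II_y$ arises in this way from a form $b$ depending continuously on $\pm\nu$. The expression under the limit is uniformly bounded. It is a constant plus the Lebesgue integral of $\one_Z$ against a kernel depending on $(y,\pm\nu)$. Substituting it for the entries in $H$ and using dominated convergence proves the claim.
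\end{proof}

\begin{thm}\label{thmgerm}
Among random sets satisfying Condition~\ref{general}, the $2k$-point probabilities determine $\Vb_{d-k}(Z)$.
\end{thm}

\begin{proof}
We show that $k+j$ points determine the $j$th term of \eqref{strata}. Note that $G_j$ is a polynomial of degree $k-j$ in the $\II_i$. For $j=1$ it does not depend on the sign of the normal, and Lemma~\ref{surface} applies directly.

Let $j\geq2$, and let $U$ be a relatively compact open set of linearly independent $j$-tuples of unit vectors. For $\nu\in U$ and $R>0$, consider the constraints
\begin{equation}\label{constraints}
|y_l-y_i|\leq R\delta,\qquad\langle y_l-y_i,\nu_i\rangle\geq\delta\qquad(i\neq l).
\end{equation}
First take $\delta=1$ and let $y_i$ range over the $i$th facet of the cone $\{x\mid\langle x,\nu_l\rangle\geq0\text{ for all }l\}$. Require also that the projection of $y_1$ to $\bigcap_l\nu_l^\perp$ lies in a unit cube. Let $v(\nu)$ be the product surface measure of the tuples satisfying \eqref{constraints}. We fix $R$ so large that $0<v<\infty$ on $U$.

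For a continuous function $f$ with compact support in $U$, put
\[
I_\delta=\delta^{-d(j-1)}\int\phi(y_1)\sum_{\nu_i=\pm n(y_i)}f(\nu)\,G_j\big(\nu,(\II_{y_i})_i\big)\,\one\{\text{\eqref{constraints} holds}\}\,S^j(dy).
\]
By Lemma~\ref{surface}, $EI_\delta$ is determined by $2j+(k-j)$ points. Since $y_l$ is not interior to the inner $\eps$-ball at $y_i$, we have $\langle y_l-y_i,n(y_i)\rangle\geq-R^2\delta^2/(2\eps)$. For $\delta<2\eps/R^2$, therefore, only $\nu_i=n(y_i)$ contributes. By convexity, the $y_i$ then lie on distinct grains.

Fix an ordered $j$-tuple of grains. Their signed distance functions have uniformly Lipschitz gradients within distance $\eps/2$ of the boundaries. Around a contributing point $y_1$, they can thus be completed to a bi-Lipschitz coordinate system on a ball, with radius and constants depending only on $d$, $\eps$ and $U$. Boundedly many such balls cover the contributing points $y_1$, which consequently have area $O(\delta^{j-1})$. Each of the other $y_i$ ranges over an area $O(\delta^{d-1})$. So for small $\delta$, $|I_\delta|$ is at most a constant times the $j$th power of the number of grains meeting a fixed ball.

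In these coordinates, rescale the positions of the $y_i$ by $\delta$ around points of the intersection of the $j$ boundaries. By general position, $\Ha^{d-j}$-almost every such point is either interior to another grain or belongs to $F_J$. In the first case it contributes nothing. In the second, the rescaled boundary of $Z$ converges to the boundary of the cone above. The normals and second fundamental forms are continuous, so dominated convergence gives
\[
\lim_{\delta\to0}EI_\delta=E\sum_{J\text{ ordered}}\int_{F_J}\phi\,f(n)\,v(n)\,G_j\,d\Ha^{d-j}.
\]
As $f$ varies, this determines a measure on $U$. Dividing it by $v$ and letting $U$ exhaust the independent tuples, we obtain $j!$ times the $j$th expectation in \eqref{strata}.
\end{proof}

\begin{rem}\label{nofinite}
For arbitrary unions of convex bodies, no number $m$ of points determines $\Vb_0$. In the open unit cube, choose $m+1$ full-dimensional simplices that share a vertex and are otherwise disjoint. Retain a uniformly random subfamily of even cardinality in one model, and of odd cardinality in the other. Do this independently in all cells of a uniformly translated copy of $\Z^d$. In both models, any $m$ simplices are retained independently with probability $\frac12$, so the $m$-point probabilities agree. The specific Euler characteristics are $1-2^{-m}$ and $1$.
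\end{rem}

\section{Applications to digital images}\label{secdig}

Suppose that $Z$ is observed on $a\Z^d\cap[-r,r]^d$. For a finite pattern $F\subseteq a\Z^d$, let $\hat p_F$ be the fraction of its lattice translates inside the window that are entirely white. For $R>1$, let $\mathcal Z_R$ be the class of Boolean models with $R^{-1}\leq\gamma\leq R$ and $R^{-1}B^d\subseteq K\subseteq RB^d$ a.s. No isotropy is assumed.

\begin{cor}\label{digital}
For each $a>0$ there is a polynomial $\hat V^a_{d-k}$ in finitely many frequencies $\hat p_F$ with $|F|\leq m(k)$ that has the following property. As $r\to\infty$, it converges a.s.\ to a constant, and as $a\to0$, this constant tends to $\Vb_{d-k}(Z)$ uniformly on $\mathcal Z_R$. On the subclass with $R^{-1}$-regular grains, patterns of $k+1$ points suffice and patterns of $k$ points do not.
\end{cor}

\begin{proof}
The measures $\gamma\Q$ of either class form a weakly compact set. On it, $\Vb_{d-k}$ and the functions $p_F=P(Z\cap F=\emptyset)$ are continuous, by \eqref{specific} and \eqref{void}. By Theorem~\ref{thmconv} or~\ref{thmreg}, $\Vb_{d-k}$ is constant on the common level sets of the $p_F$ with $F\subseteq\R^d$ of the stated size. By the Stone--Weierstrass theorem, it is a uniform limit of polynomials in these functions.

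Moving the points of $F$ to nearest points of $a\Z^d$ changes $p_F$ by $O(a)$, uniformly on the class. Passing through the approximating polynomials slowly enough as $a\to0$ therefore gives the required lattice polynomials. The image has a finite range of dependence, so $\hat p_F\to p_F$ a.s. The last statement follows from Theorem~\ref{thmell}: for $U$ small the ellipsoids are admissible grains, and the intensities are brought into $[R^{-1},R]$ by scaling $\sigma$ down and adding unit balls of intensity one to both models.
\end{proof}

These estimators are non-linear, and the extent of their patterns, measured in voxels, grows with the required accuracy. Corollary~\ref{digital} is thus compatible with the non-existence results of \cite{HS,am3} for local algorithms. It is an existence statement and gives no rate of convergence.

\end{document}
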